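\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pos}{pos}
\begin{document}

\title{Concentration and its failure on compact universal covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Petrunin conjectured that simply connected compact geodesic spaces of diameter
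$1$, acted on by finite groups whose quotients shrink to a point, form a
L\'{e}vy family. We disprove this. In every dimension at least $4$ there are
counterexamples that are universal covers of closed Riemannian manifolds with
metabelian fundamental groups. In fact simple connectivity has no effect on
concentration: every sequence of almost homogeneous spaces is asymptotically
dominated by a sequence of universal covers of the same diameter. We determine,
up to a factor $2$ in scale, all compact metric probability spaces that can be
observed in such covers, and we prove a weaker form of the conjecture that is
true. The main construction kills the discrete fundamental group of a Cayley
graph with an entourage that is large only on a set of very small measure.
\end{abstract}

\section{Introduction}

A sequence of metric probability spaces of diameter $1$ is a \textit{L\'{e}vy
family} if the variances of the $1$-Lipschitz real functions on its terms tend
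uniformly to $0$. The notion goes back to L\'{e}vy's work on spheres of growing
dimension and was developed by Gromov-Milman (\cite{GM}). After the spheres,
the best known examples are finite groups, such as the cubes $\mathbb{Z}
_{2}^{m}$ and the symmetric groups (\cite{Ma}) with normalized Hamming metrics.
The simplest finite groups that do not concentrate are the cyclic groups, which
converge to a circle. It is natural to ask whether a large loop of this kind is
the only thing that can prevent a finite group from concentrating.

Call a sequence of compact geodesic spaces $X_{i}$ with Borel probability
measures \textit{almost homogeneous} if there are finite groups $G_{i}$ of
measure preserving isometries of $X_{i}$ with $\diam(X_{i}/G_{i})\rightarrow0$.
The main examples are the universal covers $\widetilde{M}_{i}$ of closed
Riemannian manifolds $M_{i}$ with finite fundamental groups and $\diam
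M_{i}\rightarrow0$; we always give these covers the normalized Riemannian
volume. In 2009 Petrunin asked how much larger than $M$ such a cover can be
(\cite{Pe}). Benjamini-Finucane-Tessera showed that the ratio of the diameters
grows more slowly than any positive power of $|\pi_{1}(M)|$ (\cite{BFT}), and
Zamora gave effective bounds (\cite{Z}). As for the shape of the covers,
Gelander, extending work of Turing, showed that every compact Gromov-Hausdorff
limit of an almost homogeneous sequence is a torus, possibly of infinite
dimension (\cite{Tu}, \cite{Ge}). Zamora deduced from this and a theorem of
Sormani-Wei (\cite{SW}) that if the $X_{i}$ are simply connected and have
diameter $1$, then they have no limit at all. The following explanation for
this divergence is recorded in Section 2.3 of \cite{Z}. We know of no later
work on it.

\begin{conjecture}
[Petrunin]\label{conj}An almost homogeneous sequence of simply connected spaces
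of diameter $1$ is a L\'{e}vy family.
\end{conjecture}

In this paper we show that the conjecture is false, determine how badly it
fails, and prove a statement that can take its place. A short polyhedral
counterexample, which may be read now, is Example \ref{perm}. The conjecture
also fails for Riemannian covers of a fixed dimension, with groups that are
close to abelian:

\begin{theorem}
\label{T1}For every $n\geq4$ there are closed Riemannian $n$-manifolds $M_{i}$
whose fundamental groups are finite metabelian $2$-groups, such that
$\diam\widetilde{M}_{i}=1$ and $\diam M_{i}\rightarrow0$, together with
$1$-Lipschitz functions $u_{i}:\widetilde{M}_{i}\rightarrow\lbrack0,1]$ whose
distributions converge to Lebesgue measure. In particular $\Var u_{i}
\rightarrow\frac{1}{12}$.
\end{theorem}

The number $\frac{1}{12}$ is the variance of the distance from a point on a
circle of diameter $1$. So these covers reproduce, without loss, the failure of
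concentration of the circle. To state the general fact behind this we use a
version of Gromov's Lipschitz order with errors (\cite{Gr}, \cite{Sh}).

\begin{definition}
\label{dom}Let $X$ and $Y$ be compact metric probability spaces. We say that
$X$ $\varepsilon$-dominates $Y$ if there are a coupling of the two measures and
a closed set $R\subset X\times Y$, of measure at least $1-\varepsilon$ for this
coupling, such that
\[
d(y,y^{\prime})\leq d(x,x^{\prime})+\varepsilon\quad\text{for all
}(x,y),(x^{\prime},y^{\prime})\in R\text{.}
\]
We say that $Y$ is visible in a sequence $X_{i}$ if $X_{i}$ $\varepsilon_{i}
$-dominates $Y$ for some $\varepsilon_{i}\rightarrow0$.
\end{definition}

If $X$ $\varepsilon$-dominates $Y$, then every $1$-Lipschitz function on $Y$
has a $1$-Lipschitz counterpart on $X$ with nearly the same distribution (Lemma
\ref{transfer}). The next theorem therefore says that simple connectivity does
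not improve concentration at all, even by a constant factor.

\begin{theorem}
\label{T2}Let $X_{i}$ be any almost homogeneous sequence with $\diam X_{i}
\leq1$, and let $n\geq4$. There are closed Riemannian $n$-manifolds $M_{i}$
with finite fundamental groups, $\diam\widetilde{M}_{i}=1$ and $\diam
M_{i}\rightarrow0$, such that $\widetilde{M}_{i}$ $\varepsilon_{i}$-dominates
$X_{i}$ for some $\varepsilon_{i}\rightarrow0$.
\end{theorem}

\begin{remark}
The exceptional set in Definition \ref{dom} is needed. A $1$-Lipschitz map from
a simply connected geodesic space of diameter $1$ to a circle of diameter $1$
lifts to the line, and so covers at most half of the circle. Nonetheless this
circle is visible in the covers of Theorem \ref{T1}.
\end{remark}

Conjecture \ref{conj} predicts that only measures supported at one point are
visible. We next describe what really is visible. Say that a compact metric
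probability space $(Y,\nu)$ can be \textit{stirred in time} $\tau$ if there is
a random $1$-Lipschitz path $\gamma:[0,\tau]\rightarrow Y$ such that every
$\gamma(t)$ has distribution $\nu$, and $\gamma(0)$ and $\gamma(\tau)$ are
independent. This is a generalized incompressible flow in the sense of Brenier
(\cite{Br}), with a speed limit.

\begin{theorem}
\label{T3}Let $Y$ be a compact metric probability space and $n\geq4$.

\begin{enumerate}
\item If $Y$ is visible in an almost homogeneous sequence of spaces of diameter
at most $1$, then $Y$ can be stirred in time $1$.

\item If $Y$ can be stirred in time $\frac{1}{2}$, then $Y$ is visible in the
universal covers of a sequence of closed Riemannian $n$-manifolds $M_{i}$ with
finite fundamental groups, $\diam\widetilde{M}_{i}=1$ and $\diam M_{i}
\rightarrow0$.
\end{enumerate}
\end{theorem}

Thus a rescaling of $Y$ is visible if and only if $Y$ can be stirred in finite
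time. For instance, round spheres are visible, although by Gelander's theorem
those of dimension at least $2$ are never limits (Example \ref{sphere}).

Simple connectivity does have a consequence for Lipschitz functions. It does
not force them to be nearly constant, but it forces them to be nearly
uncorrelated with most of their translates.

\begin{theorem}
\label{T4}Let $X_{i}$ be an almost homogeneous sequence of simply connected
spaces of diameter at most $1$, with groups $G_{i}$. For any $1$-Lipschitz
functions $u_{i}:X_{i}\rightarrow\mathbb{R}$,
\[
\frac{1}{|G_{i}|}\sum_{g\in G_{i}}\Cov(u_{i},u_{i}\circ g)^{2}\rightarrow
0\text{.}
\]
\end{theorem}

\begin{corollary}
\label{C1}Conjecture \ref{conj} holds under the following additional
assumption: for each $\varepsilon>0$ there is some $k$ such that, for all large
$i$, the $1$-Lipschitz functions of mean zero on $X_{i}$ may be covered by $k$
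sets of $L^{2}$-diameter at most $\varepsilon$.
\end{corollary}

The proofs of Theorems \ref{T1} and \ref{T2} use the language of Plaut's work on
entourage covers (\cite{P}), which builds on the discrete homotopy theory of
Berestovskii-Plaut (\cite{BP}). The $\delta$-covers of Sormani-Wei kill all
loops below a fixed size. Plaut replaces the relation $d(x,y)<\varepsilon$ by a
general entourage, whose size may vary from place to place. This makes it
possible to kill just the normal closure of a few chosen loops, and he then
finds a Riemannian metric for which the resulting cover is determined by a
metric scale. Our construction has two similar steps. Given a finite group $H$, we take
its product with a cube and enlarge the product entourage over a single vertex
of the cube. This kills every loop. Since almost all of the cube is far from
that vertex, it changes almost no distances. A wreath product restores
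homogeneity, and the resulting entourage is then realized by a Riemannian
metric. So the concentration of the cube, one of the examples that suggested
the conjecture, is what makes the counterexample work.

\begin{remark}
We do not know whether Conjecture \ref{conj} holds when the groups are abelian,
or for universal covers of closed $3$-manifolds. We also do not know whether
the factor $2$ between the two parts of Theorem \ref{T3} is necessary.
Petrunin's other conjecture in \cite{Z}, that the ratio of the diameters is
polylogarithmic in the order of the group, is not affected by our examples.
\end{remark}

\section{Basic Constructions}

This section fixes terminology and records two simple properties of domination.
Finite sets carry the uniform probability measure unless we say otherwise.

An \textit{entourage} on a finite set is a symmetric and reflexive relation
$E$. An $E$\textit{-chain} is a finite sequence in which consecutive points are
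$E$-related. An $E$\textit{-homotopy} inserts or deletes one point at a time,
keeping the endpoints fixed and keeping the sequence an $E$-chain. The
$E$-homotopy classes of closed chains at a basepoint form a group $\pi_{E}$
(\cite{BP}, \cite{P}).

By a \textit{pair} $(H,S)$ we mean a finite group $H$ with a symmetric
generating set $S$ that contains $1$. It has a left invariant word metric
$d_{S}$ and an entourage $E_{S}=\{(h,hs):h\in H,\,s\in S\}$. If its diameter is
at most an integer $D\geq1$, we write $(H,S)_{D}$ for the metric probability
space $(H,d_{S}/D)$. An $E_{S}$-chain starting at $1$ is a word in $S$, and one
step of a homotopy applies a relation $s_{1}s_{2}=s_{3}$. Accordingly, let
$\widehat{H}$ be the group with a generator $\widehat{s}$ for each $s\in S$ and
a relation $\widehat{s}_{1}\widehat{s}_{2}=\widehat{s}_{3}$ whenever
$s_{1}s_{2}=s_{3}$ in $H$. Then $\pi_{E_{S}}$ is the kernel of the natural
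surjection $\widehat{H}\rightarrow H$. We call the pair \textit{simply
connected} if this surjection is an isomorphism.

We will need the following form of Macbeath's Theorem (\cite{BH}, Theorem
I.8.10). Suppose that a finite group $N$ acts by isometries on a simply
connected geodesic space, and that the translates of the open ball $B(o,\rho)$
cover the space. Then $S=\{g\in N:d(o,go)<2\rho\}$ generates $N$, and $(N,S)$
is simply connected.

\begin{lemma}
\label{compose}If $X$ $\varepsilon$-dominates $Y$ and $Y$ $\varepsilon^{\prime
}$-dominates $Z$, then $X$ $(\varepsilon+\varepsilon^{\prime})$-dominates $Z$.
\end{lemma}

\begin{proof}
Glue the two couplings along $Y$ to obtain a random triple $(x,y,z)$, and use
the distribution of $(x,z)$. The composition of the two closed relations is
closed by compactness. It contains $(x,z)$ with probability at least
$1-\varepsilon-\varepsilon^{\prime}$, and the errors in the two inequalities
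add.
\end{proof}

Since the inequality in Definition \ref{dom} passes to the closure of $R$, we
need not check that $R$ is closed when we construct it.

\begin{lemma}
\label{transfer}Suppose that $X$ $\varepsilon$-dominates $Y$ by means of a
nonempty set $R$, and that $u:Y\rightarrow\mathbb{R}$ is $1$-Lipschitz. Then
there is a $1$-Lipschitz function $v:X\rightarrow\mathbb{R}$ with
$|v(x)-u(y)|\leq\varepsilon$ for all $(x,y)\in R$.
\end{lemma}

\begin{proof}
Let $v(x):=\inf\{u(y^{\prime})+d(x,x^{\prime}):(x^{\prime},y^{\prime})\in R\}$,
which is $1$-Lipschitz. If $(x,y)\in R$ then $v(x)\leq u(y)$, and every term in
the infimum is at least $u(y)-d(y,y^{\prime})+d(x,x^{\prime})\geq
u(y)-\varepsilon$.
\end{proof}

\section{Discretization and Approximation}

In this section we pass from spaces and stirrings to pairs, with no concern yet
for simple connectivity. The first lemma is the \v{S}varc-Milnor argument with
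a measure added.

\begin{lemma}
\label{disc}Let $X$ be a compact geodesic probability space of diameter at most
$1$. Let $H$ be a finite group of measure preserving isometries with
$\diam(X/H)\leq\delta$, where $0<\delta\leq1$, and fix $o\in X$.

\begin{enumerate}
\item There is a coupling $(h,x)$ of $H$ and $X$ with $d(ho,x)\leq\delta$.

\item For $D:=\lceil\delta^{-1/2}\rceil$ there is a pair $(H,S)$ of diameter at
most $D$ such that $(H,S)_{D}$ $7\sqrt{\delta}$-dominates $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x$ at random, and then choose $h$ uniformly from the nonempty set
$\{h:d(ho,x)\leq\delta\}$. The distribution of $(h,x)$ is $H$-invariant, so $h$
is uniform. This proves the first part.

Let $S:=\{h:d(o,ho)\leq\sqrt{\delta}+2\delta\}$. Divide a geodesic from $o$ to
$ho$ into $D$ pieces of length at most $\sqrt{\delta}$, and replace each
interior division point by an orbit point within distance $\delta$. This shows
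that $h\in S^{D}$. If $(h,x)$ and $(h^{\prime},x^{\prime})$ are as in the first
part, then
\[
d(x,x^{\prime})\leq(\sqrt{\delta}+2\delta)d_{S}(h,h^{\prime})+2\delta\leq
\frac{d_{S}(h,h^{\prime})}{D}+\left(  (\sqrt{\delta}+2\delta)D-1\right)
+2\delta\text{.}
\]
The last two terms add up to at most $3\sqrt{\delta}+4\delta\leq7\sqrt{\delta}$.
\end{proof}

The next proof averages paths over a group, as is done in the standard
isoperimetric estimates for Cayley graphs (\cite{BS}).

\begin{proposition}
\label{necessary}If $(Y,\nu)$ is visible in a sequence $(H_{i},S_{i})_{D_{i}}$
with $D_{i}\rightarrow\infty$, then $Y$ can be stirred in time $1$.
\end{proposition}

\begin{proof}
Fix $i$ and drop it from the notation. For each $k\in H$ choose an $E_{S}
$-chain $1=k_{0},\dots,k_{D}=k$. Let $h$ and $k$ be independent and uniform,
and put $h_{j}:=hk_{j}$. Every $h_{j}$ is uniform, and $h_{0}$ and $h_{D}$ are
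independent. Given these points, choose $y_{0},\dots,y_{D}\in Y$ independently,
with $y_{j}$ distributed according to the coupling of Definition \ref{dom}
conditioned on $h_{j}$. Then every $y_{j}$ has distribution $\nu$, and $y_{0}$
and $y_{D}$ are independent. For any fixed $j,l$ we have $d(y_{j},y_{l}
)\leq|j-l|/D+\varepsilon$ with probability at least $1-2\varepsilon$.

For $t\in I:=\mathbb{Q}\cap\lbrack0,1]$ let $\gamma(t):=y_{\lfloor tD\rfloor}$.
As $i\rightarrow\infty$, a subsequence of the distributions of $\gamma$
converges weakly on the compact metrizable space $Y^{I}$. In the limit each
$\gamma(t)$ has distribution $\nu$, the endpoints are independent, and almost
surely $d(\gamma(t),\gamma(t^{\prime}))\leq|t-t^{\prime}|$ for all
$t,t^{\prime}\in I$. Extending $\gamma$ continuously to $[0,1]$ gives a
stirring.
\end{proof}

For the converse we first replace a stirring by a finite one with rational
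probabilities.

\begin{lemma}
\label{rational}Suppose that $(Y,\nu)$ can be stirred in time $\frac{1}{2}$,
and let $m\geq1$ and $\eta>0$. There are a finite set $A\subset Y$, a
probability measure $\nu^{\prime}$ on $A$, and a random sequence $a_{0}
,\dots,a_{m}$ in $A$ whose distribution takes rational values, such that:

\begin{enumerate}
\item $\nu$ and $\nu^{\prime}$ have a coupling supported on pairs at distance
at most $3\eta$.

\item Each $a_{j}$ has distribution $\nu^{\prime}$, and $a_{0}$ and $a_{m}$ are
independent.

\item $d(a_{j},a_{j+1})\leq\frac{1}{2m}+6\eta$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stirring $\gamma$ almost surely stays in the support of $\nu$, and with
positive probability it joins any two given open sets that meet the support.
Hence the support is connected. Let $A$ be a maximal $\eta$-separated subset of
the support, and let $\nu_{0}$ be the image of $\nu$ under a Borel nearest
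point map to $A$. Every point of $A$ has positive $\nu_{0}$-measure, and the
graph joining points of $A$ at distance less than $2\eta$ is connected.

Choose a probability measure $\nu^{\prime}$ on $A$ with rational values, close
to $\nu_{0}$. The difference $\nu^{\prime}-\nu_{0}$ is the divergence of a
small flow on a spanning tree of the graph. If $\nu^{\prime}$ is close enough,
the flow out of each vertex is less than its mass. So $\nu^{\prime}$ is
obtained from $\nu_{0}$ by moving some masses across one edge each, which gives
the first part.

Given $\gamma$, choose the $a_{j}$ independently, with $a_{j}$ distributed
according to this coupling conditioned on $\gamma(\frac{j}{2m})$. The second
and third parts then hold. For fixed $\nu^{\prime}$, the distributions on
$A^{m+1}$ that satisfy these two parts form a polytope defined over
$\mathbb{Q}$. It is nonempty, so it has a rational point.
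\end{proof}

The group used next consists of all rearrangements of a fine sample of $Y$, and
its generators are those that move every point a short distance. Its diameter
is estimated by the three-stage factorization familiar from routing on product
graphs (see \cite{ACG}).

\begin{proposition}
\label{sufficient}If $Y$ can be stirred in time $\frac{1}{2}$, then $Y$ is
visible in a sequence $(H_{m},S_{m})_{D_{m}}$ with $D_{m}\rightarrow\infty$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{rational} with $\eta=m^{-2}$, and put $\lambda:=\frac{1}
{2m}+6\eta$. Let $N$ be a common denominator of the probabilities. Take a set
$I$ with $N$ elements and a map $\alpha:I\rightarrow A$ that carries the
uniform measure to $\nu^{\prime}$. On $\Omega:=I\times I$ define $\pos
(i,j):=\alpha(i)$. Let $H:=\Sym(\Omega)$ and
\[
S:=\{s\in H:d(\pos(s\omega),\pos(\omega))\leq\lambda\text{ for all }\omega
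\in\Omega\}\text{.}
\]
The set $S$ is symmetric, and contains the subgroup $K$ of permutations that
preserve the first coordinate.

We claim that the flip $\phi(i,j):=(j,i)$ lies in $S^{m}$. List each possible
sequence $(a_{0},\dots,a_{m})$ as many times as $N^{2}$ times its probability.
Since the endpoints are independent, we may index the list by $\omega
=(i,j)\in\Omega$ so that $a_{0}(\omega)=\alpha(i)$ and $a_{m}(\omega
)=\alpha(j)$. Since $a_{t}$ has distribution $\nu^{\prime}$, there is some
$\sigma_{t}\in H$ with $\pos(\sigma_{t}\omega)=a_{t}(\omega)$ for all $\omega$.
We may take $\sigma_{0}=1$ and $\sigma_{m}=\phi$. Then $\sigma_{t+1}\sigma
_{t}^{-1}\in S$ for each $t$, which proves the claim.

Now let $h\in H$. Form a bipartite multigraph on two copies of $I$ with one
edge for each $\omega$, joining the first coordinate $i(\omega)$ of $\omega$ to
the first coordinate $i(h\omega)$ of $h\omega$. It is $N$-regular, so by
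K\"{o}nig's Theorem it has a proper edge coloring $c:\Omega\rightarrow I$. We
may then factor $h$ into three permutations,
\[
\omega\mapsto(i(\omega),c(\omega))\mapsto(i(h\omega),c(\omega))\mapsto
h\omega\text{.}
\]
The first and last lie in $K$, and the middle one lies in $\phi K\phi$.
Therefore $S$ generates $H$, with diameter at most $D:=2m+3$.

Finally fix $\omega_{0}$ and let $f(h):=\pos(h^{-1}\omega_{0})$. This map
carries the uniform measure to $\nu^{\prime}$, and $d(f(h),f(hs))\leq\lambda$
for $s\in S$. Couple $f(h)$ with a point of $Y$ as in Lemma \ref{rational}.1.
It follows that $(H,S)_{D}$ $\varepsilon$-dominates $Y$ with $\varepsilon
=(\lambda D-1)+6\eta$, and this tends to $0$ as $m\rightarrow\infty$.
\end{proof}

\section{Entourages and the Fundamental Group}

We now make an arbitrary pair $(H,S)$ simply connected. It may help to consider
first the product of $H$ with a cube $Q$. Enlarge the product entourage by
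declaring all points of $H\times\{0\}$ to be related. Any loop in the $H$
direction can be slid to the vertex $0$, where it becomes null. On the other
hand, if $Q$ has the same diameter as $H$, a trip from a typical vertex to $0$
and back takes about as long as crossing $H$, so the new relations give almost
no shortcuts. This entourage is not invariant under a transitive group. To
repair that, we use one copy of $H$ for each vertex of $Q$.

\begin{proposition}
\label{lamps}Let $(H,S)$ be a pair of diameter at most $D$, and let
$G:=H\wr\mathbb{Z}_{2}^{2D}$. There is a generating set $T$ of $G$ such that:

\begin{enumerate}
\item The pair $(G,T)$ has diameter $D$.

\item The pair $(G,T)$ is simply connected.

\item $(G,T)_{D}$ $D^{-1/3}$-dominates $(H,S)_{D}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q:=\mathbb{Z}_{2}^{2D}$, and write $|q|$ for the number of nonzero
coordinates of $q\in Q$. The elements of $G$ are the $(\varphi,q)$ with
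$\varphi:Q\rightarrow H$ and $q\in Q$, and
\[
(\varphi,q)(\psi,r)=(\varphi\cdot\psi(\,\cdot-q),\,q+r)\text{.}
\]
We call $\varphi(z)$ the lamp at $z$, and $q$ the position. For $h\in H$ and
$z\in Q$, let $h_{z}\in G$ be the element with position $0$, lamp $h$ at $z$,
and all other lamps trivial. Define
\[
T:=\{(\psi,r):|r|\leq2\text{ and }\psi(z)\in S\text{ for all }z\}\cup
\{h_{0}:h\in H\}\text{.}
\]
This set is symmetric and contains $1$. Right multiplication by an element of
the first kind moves the position by at most two coordinates and, at the same
time, moves every lamp by one step of our choice. An element of the second kind
resets the lamp at the current position to any value.

For the first part, in $D$ steps of the first kind we can bring the position
and all of the lamps to any prescribed values. A position with $|q|=2D$ cannot
be reached in fewer steps.

For the second part we must show that $|\widehat{G}|\leq|G|$. Note that if
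$t_{1}t_{2}=t_{3}t_{4}$, where all four factors and the common product lie in
$T$, then the same identity holds in $\widehat{G}$. Identify $r\in Q$ with
$(1,r)$, and let $e$ range over the standard basis of $Q$. In $\widehat{G}$, a
generator $(\psi,r)$ of the first kind is the product of the generators
$(\psi,0)$ and $r$. The latter is a product of at most two elements
$\widehat{e}$. The former, by induction on the number of nontrivial lamps, is a
product of elements $\widehat{s_{z}}$ with $s\in S$. Let $L_{z}$ be the
subgroup generated by $\{\widehat{s_{z}}:s\in S\}$. The defining relations give
the following:

\begin{itemize}
\item The map $h\mapsto\widehat{h_{0}}$ is a homomorphism on $H$. Its image is
$L_{0}$, because $S$ generates $H$.

\item The elements $\widehat{e}$ commute and satisfy $\widehat{e}^{\,2}=1$.

\item $\widehat{e}\,\widehat{s_{z}}=\widehat{s_{z+e}}\,\widehat{e}$ for all
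$e$, all $z$ and all $s\in S$.

\item $L_{z}$ and $L_{z^{\prime}}$ commute when $z\neq z^{\prime}$.
\end{itemize}

\noindent So $\widehat{G}$ is generated by the $L_{z}$ and the $\widehat{e}$.
Each $L_{z}$ is conjugate to $L_{0}$, and so has order at most $|H|$. The
product of the $L_{z}$ is a normal subgroup of order at most $|H|^{|Q|}$, and
the quotient by it has order at most $|Q|$. Hence $|\widehat{G}|\leq
|H|^{|Q|}|Q|=|G|$.

For the third part, the map $(\varphi,q)\mapsto\varphi(0)$ carries the uniform
measure on $G$ to the uniform measure on $H$. Let $G^{\prime}$ be the set of
$(\varphi,q)$ with $|q|\geq D-D^{2/3}$. Since $|q|$ has mean $D$ and variance
$D/2$, Chebyshev's Inequality shows that $G^{\prime}$ has measure at least
$1-D^{-1/3}$. Consider a shortest $E_{T}$-chain between two elements
$g=(\varphi,q)$ and $g^{\prime}=(\varphi^{\prime},q^{\prime})$ of $G^{\prime}$.
If it never resets the lamp at $0$, then $d_{S}(\varphi(0),\varphi^{\prime
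}(0))\leq d_{T}(g,g^{\prime})$. If it does, then it visits the position $0$,
and so
\[
d_{T}(g,g^{\prime})\geq\frac{|q|+|q^{\prime}|}{2}\geq D-D^{2/3}\geq
d_{S}(\varphi(0),\varphi^{\prime}(0))-D^{2/3}\text{.}
\]
Divide by $D$, and take $R$ to be the graph of the map over $G^{\prime}$.
\end{proof}

Next we realize a simply connected pair by a Riemannian metric. The manifold is
the classical one associated with a presentation. What matters for us is that
the error in the metric is additive and does not depend on the number of
generators.

\begin{proposition}
\label{realize}Let $(G,T)$ be a simply connected pair and $n\geq4$. There are a
closed Riemannian $n$-manifold $M$ with $\pi_{1}(M)=G$ and $\diam M\leq6$, and
a Borel map $\kappa:\widetilde{M}\rightarrow G$ that carries normalized volume
to the uniform measure, such that
\[
\left\vert d(x,x^{\prime})-d_{T}(\kappa(x),\kappa(x^{\prime}))\right\vert
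\leq7\quad\text{for all }x,x^{\prime}\in\widetilde{M}\text{.}
\]
\end{proposition}

\begin{proof}
Remove $2|T|$ disjoint balls from $S^{n}$, and call the remainder the core.
Attach a neck $S^{n-1}\times\lbrack0,1]$ for each element of $T$, so as to
obtain a closed orientable manifold $N$. Its fundamental group is free on $T$.
Represent the relators $t_{1}t_{2}t_{3}^{-1}$ by disjoint embedded loops, each
of which crosses necks three times along segments $\{v\}\times\lbrack0,1]$ and
otherwise lies in the core. Choose disjoint tubular neighborhoods $S^{1}\times
D^{n-1}$ of these loops, whose normal discs lie in the slices $S^{n-1}
\times\{\xi\}$ inside the necks. Remove the neighborhoods to obtain $M_{0}$,
and glue in a cap $D^{2}\times S^{n-2}$ in place of each one to obtain $M$.
Since $n\geq4$, the caps are simply connected and $\pi_{1}(M_{0})=\pi_{1}(N)$.
By van Kampen's Theorem $\pi_{1}(M)=\widehat{G}=G$. The part of the core in
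$M_{0}$ is connected; fix a basepoint $p$ in it.

We first define a smooth positive semidefinite form $b$ on $M$. Let $b=0$ on
the core and $b=\beta(\xi)^{2}d\xi^{2}$ on each neck, where $\beta\geq0$ is
supported in $(0,1)$ and has integral $1$. In a collar in $M_{0}$ of the
boundary $S^{1}\times S^{n-2}$ of a cap, $b$ has the form $a(\vartheta
)^{2}d\vartheta^{2}$, where $\vartheta$ is the coordinate on $S^{1}$ and
$a\geq0$ has integral $3$. Using polar coordinates $(r,\vartheta)$ on $D^{2}$,
extend $b$ over the cap by
\[
b=\chi(r)^{2}dr^{2}+\zeta(r)^{2}a(\vartheta)^{2}d\vartheta^{2}\text{.}
\]
Here $\chi\geq0$ is supported in $(\frac{1}{2},1)$ and has integral $1$, while
$\zeta$ equals $1$ on $[\frac{1}{2},1]$ and vanishes near $0$.

We claim that the least $b$-length of a loop at $p$ representing $g\in G$ is
$d_{T}(1,g)$. Consider a path in a cap with endpoints on its boundary. If it
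stays in $\{r\geq\frac{1}{2}\}$, then its radial projection to the boundary is
no longer. If not, then it has $b$-length at least $2$, while its endpoints are
joined in the boundary by a path of $b$-length at most $\frac{3}{2}$. As the
caps are simply connected, we may therefore restrict attention to loops in
$M_{0}$. Collapsing the core, and collapsing each neck to a circle of length
$1$, maps $M_{0}$ to a wedge of circles and turns $b$-length into length. This
gives the lower bound. For the upper bound, each generator is represented by a
loop in $M_{0}$ that crosses its neck once along a straight segment and
otherwise lies in the core.

Every point of $M$ is joined to $p$ by a path of $b$-length at most $2$: move
radially out of a cap if necessary, then along a neck to the core, and then
within the core. Take any Riemannian metric $g_{0}$ on $M$. Cover $M$ by
finitely many balls of radius $\frac{1}{2}$ for $b+g_{0}$, and choose such a
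path for each center. Choose also a loop of least $b$-length for each of the
finitely many $g\in G$. For small enough $\varepsilon\in(0,1)$, passing from
$b$ to the Riemannian metric $b+\varepsilon g_{0}$ lengthens each of these
paths and loops by at most $\frac{1}{2}$. With this metric every point of $M$
lies within distance $3$ of $p$, and for a lift $\widetilde{p}$ of $p$ we have
\[
d_{T}(g,g^{\prime})\leq d(g\widetilde{p},g^{\prime}\widetilde{p})\leq
d_{T}(g,g^{\prime})+1\text{.}
\]
Choose a Borel set $F$ in the closed ball of radius $3$ about $\widetilde{p}$
that meets each orbit exactly once, and let $\kappa:=g$ on $gF$.
\end{proof}

\section{Properties of Almost Homogeneous Covers}

The last two propositions combine to give the statement from which all of our
existence theorems follow.

\begin{proposition}
\label{master}Let $(H_{i},S_{i})$ be pairs of diameter at most $D_{i}$, where
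$D_{i}\rightarrow\infty$, and let $n\geq4$. There are closed Riemannian
$n$-manifolds $M_{i}$ with $\pi_{1}(M_{i})=H_{i}\wr\mathbb{Z}_{2}^{2D_{i}}$,
$\diam\widetilde{M}_{i}=1$ and $\diam M_{i}\rightarrow0$, such that
$\widetilde{M}_{i}$ $\varepsilon_{i}$-dominates $(H_{i},S_{i})_{D_{i}}$ for
some $\varepsilon_{i}\rightarrow0$.
\end{proposition}

\begin{proof}
We omit the index $i$. Apply Proposition \ref{realize} to the pair $(G,T)$ of
Proposition \ref{lamps}. The diameter $\Delta$ of $\widetilde{M}$ satisfies
$|\Delta-D|\leq7$, so
\[
\frac{d_{T}(\kappa(x),\kappa(x^{\prime}))}{D}\leq\frac{d(x,x^{\prime})+7}
{D}\leq\frac{d(x,x^{\prime})}{\Delta}+\frac{14}{D}\text{.}
\]
Rescale distances by $1/\Delta$. Then $\widetilde{M}$ has diameter $1$ and
$\frac{14}{D}$-dominates $(G,T)_{D}$, while $\diam M\leq6/\Delta$. Proposition
\ref{lamps}.3 and Lemma \ref{compose} finish the proof.
\end{proof}

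\medskip

\begin{proof}
[Proof of Theorem \ref{T1}]Let $H_{i}$ be the cyclic group of order $2^{i+1}$,
with $S_{i}=\{0,\pm1\}$ and $D_{i}=2^{i}$. The group $H_{i}\wr\mathbb{Z}
_{2}^{2D_{i}}$ is a $2$-group and is an extension of one abelian group by
another. The distance from $0$ is a $1$-Lipschitz function on $(H_{i}
,S_{i})_{D_{i}}$ whose distribution converges to Lebesgue measure on $[0,1]$.
Take $M_{i}$ from Proposition \ref{master}, transfer this function to
$\widetilde{M}_{i}$ by Lemma \ref{transfer}, and truncate it at $0$ and $1$.
\end{proof}

\medskip

\begin{proof}
[Proof of Theorem \ref{T2}]Choose positive numbers $\delta_{i}\rightarrow0$
with $\diam(X_{i}/G_{i})\leq\delta_{i}\leq1$. Lemma \ref{disc} provides pairs
with $D_{i}\rightarrow\infty$ that $7\sqrt{\delta_{i}}$-dominate $X_{i}$. Now
apply Proposition \ref{master} and Lemma \ref{compose}.
\end{proof}

\medskip

\begin{proof}
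[Proof of Theorem \ref{T3}]For the first part, Lemmas \ref{disc} and
\ref{compose} show that $Y$ is visible in a sequence of pairs with
$D_{i}\rightarrow\infty$, so Proposition \ref{necessary} applies. The second
part follows from Propositions \ref{sufficient} and \ref{master} and Lemma
\ref{compose}.
\end{proof}

\medskip

We turn to the positive result. On a simply connected space, representations of
small dimension have no almost invariant vectors. For abelian groups this was
shown by Zamora (\cite{Z}), and we use his method of lifting a character to
$\mathbb{R}$. The reduction to that case by Jordan's Theorem is in the spirit
of \cite{Tu} and \cite{Ge}. Recall that Jordan's Theorem provides an integer
$J(m)$ such that every finite linear group over $\mathbb{C}$ of dimension at
most $m$ has an abelian normal subgroup of index at most $J(m)$.

\begin{lemma}
\label{small}Let a finite group $G$ act by isometries on a compact simply
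connected geodesic space $X$, with $\diam(X/G)\leq\delta$ and $\delta>0$, and
fix $o\in X$. Let $\pi$ be a nontrivial irreducible unitary representation of
$G$ of dimension at most $m$. If a vector $v$ satisfies $|\pi(g)v-v|\leq
d(o,go)$ for all $g\in G$, then $|v|\leq8J(m)\sqrt{m}\,\delta$.
\end{lemma}

\begin{proof}
Suppose not, and put $J:=J(m)$. Choose a normal subgroup $N$ of index at most
$J$ such that $\pi(N)$ is abelian. By subdividing geodesics we see that $G$ is
generated by the elements that move $o$ by at most $3\delta$. Hence every coset
of $N$ contains an element that moves $o$ by at most $3(J-1)\delta$, and every
point of $X$ lies within $3J\delta$ of the orbit $No$. By Macbeath's Theorem
with $\rho=4J\delta$, the pair $(N,S)$ is simply connected, where $S:=\{g\in
N:d(o,go)<8J\delta\}$.

Decompose $v$ according to the eigenspaces of $\pi(N)$. Some component,
belonging to a character $\chi$ of $N$, has norm at least $|v|/\sqrt
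{m}>8J\delta$. Therefore $|\chi(s)-1|<1$ for $s\in S$, and we may write
$\chi(s)=e^{i\theta(s)}$ with $|\theta(s)|<\frac{\pi}{3}$. Whenever $s_{1}
s_{2}=s_{3}$ in $S$, the number $\theta(s_{1})+\theta(s_{2})-\theta(s_{3})$ is
a multiple of $2\pi$, and so is $0$. Thus $\theta$ extends to a homomorphism
from the finite group $N$ to $\mathbb{R}$, and $\chi$ is trivial.

The vectors fixed by $N$ now form a nonzero $G$-invariant subspace, so $\pi(N)$
is trivial. Using the coset representatives above, we get $|\pi(g)v-v|\leq
3J\delta$ for all $g\in G$. The average of $\pi(g)v$ over $G$ is $0$, so
$|v|\leq3J\delta$, a contradiction.
\end{proof}

\medskip

Representations of large dimension are handled by the usual estimate for
quasirandom groups (\cite{Go}).

\medskip

\begin{proof}
[Proof of Theorem \ref{T4}]We omit the index $i$, and write $\mathbb{E}$ for an
average over $G$. Let $\delta>0$ bound $\diam(X/G)$, and fix $o\in X$. Let
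$F(h)$ be $u(ho)$ minus its average, so that $|F|\leq1$, and put
$c(g):=\mathbb{E}_{h}F(h)F(gh)$. The coupling in Lemma \ref{disc}.1 shows that
$|\Cov(u,u\circ g)-c(g)|\leq2\delta$. So it suffices to show that
$\mathbb{E}_{g}c(g)^{2}\rightarrow0$ as $\delta\rightarrow0$.

For an irreducible unitary representation $\pi$ of dimension $d_{\pi}$, let
$F_{\pi}:=\mathbb{E}_{h}F(h)\pi(h)$, and let $\beta_{\pi}$ be its operator
norm. Note that $F_{\pi}=0$ when $\pi$ is trivial. We have $\mathbb{E}
_{g}c(g)\pi(g)=F_{\pi}F_{\pi}^{\ast}$. By Plancherel's Formula, $\sum_{\pi
}d_{\pi}\Vert F_{\pi}\Vert_{HS}^{2}\leq1$ and
\[
\mathbb{E}_{g}c(g)^{2}=\sum_{\pi}d_{\pi}\Vert F_{\pi}F_{\pi}^{\ast}\Vert
_{HS}^{2}\leq\max_{\pi}\beta_{\pi}^{2}\text{.}
\]
Fix $m$. If $d_{\pi}>m$ then $\beta_{\pi}^{2}\leq1/m$. If $\pi$ is nontrivial
and $d_{\pi}\leq m$, choose a unit vector $w$ such that $v:=F_{\pi}^{\ast}w$
has norm $\beta_{\pi}$. For $g\in G$,
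\[
F_{\pi}\pi(g)^{-1}-F_{\pi}=\mathbb{E}_{h}\left(  F(hg)-F(h)\right)
\pi(h)\text{,}
\]
and $|F(hg)-F(h)|\leq d(hgo,ho)=d(go,o)$. Taking adjoints gives $|\pi
(g)v-v|\leq d(o,go)$. So $\beta_{\pi}\leq8J(m)\sqrt{m}\,\delta$ by Lemma
\ref{small}. Let $\delta\rightarrow0$ and then $m\rightarrow\infty$.
\end{proof}

\medskip

\begin{proof}
[Proof of Corollary \ref{C1}]Otherwise, after passing to a subsequence, there
are $1$-Lipschitz functions $u_{i}$ of mean zero with $\Var u_{i}\geq c>0$.
Cover the translates $u_{i}\circ g$ by $k$ sets of $L^{2}$-diameter at most
$\sqrt{c}$, with $k$ independent of $i$. For at least a fraction $1/k$ of the
$(g,g^{\prime})\in G_{i}\times G_{i}$ the two translates lie in the same set,
and then their covariance is at least $c/2$. This covariance equals
$\Cov(u_{i},u_{i}\circ g^{\prime}g^{-1})$. So the average in Theorem \ref{T4}
is at least $c^{2}/4k$, a contradiction.
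\end{proof}

\section{Examples}

Our first example is independent of the preceding sections. It shows that
Conjecture \ref{conj} cannot be saved by assuming that more homotopy groups
vanish. Kuperberg used the Coxeter presentation of the symmetric group to
produce covers of large diameter (see \cite{Pe}, \cite{Z}). We use the same
complex, with a different norm and with more cells.

\begin{example}
\label{perm}Let $P\subset\mathbb{R}^{m}$ be the convex hull of the points
obtained by permuting the coordinates of $(1,2,\dots,m)$. Its faces correspond
to ordered partitions of $\{1,\dots,m\}$. A face with blocks of sizes
$m_{1},\dots,m_{r}$ has dimension $\sum(m_{j}-1)$, and its diameter in the sup
norm is $\max(m_{j}-1)$. For $k\geq2$, let $X$ be the union of the faces of
diameter at most $k$. Give $X$ the length metric induced by the sup norm, and
the uniform measure on its vertices. Since $X$ is a subcomplex of $P$ that
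contains the $k$-skeleton, it is $(k-1)$-connected.

The group $\Sym(m)$ acts by permuting coordinates. It is transitive on the
vertices, and every point of $X$ is within distance $k$ of a vertex. By the
odd-even transposition sort (\cite{Kn}, Section 5.3.4), any vertex can be
changed into any other in $m$ rounds, each of which exchanges some disjoint
pairs of consecutive values. The two vertices before and after a round lie in a
common face of diameter at most $1$. Therefore $m-1\leq\diam X\leq m+2k$. On
the other hand, the first coordinate is a $1$-Lipschitz function that is
uniformly distributed on $\{1,\dots,m\}$.

Take $k=\lfloor\sqrt{m}\rfloor$ and rescale $X$ to have diameter $1$. We obtain
an almost homogeneous sequence whose connectivity tends to infinity, with
$1$-Lipschitz functions whose variances tend to $\frac{1}{12}$.
\end{example}

\begin{example}
\label{sphere}Let $Y$ be a compact geodesic space of diameter $\tau$ whose
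isometry group is transitive, with the invariant probability measure $\nu$.
Choose two independent points, join them by a measurably chosen geodesic with
constant speed on $[0,\tau]$, and apply a Haar random isometry to the resulting
path. Its position at each time has an invariant distribution, which must be
$\nu$, and its endpoints are still independent. So $Y$ can be stirred in time
$\tau$. By Theorem \ref{T3}, every compact connected homogeneous Riemannian
manifold of diameter at most $\frac{1}{2}$ is visible in universal covers of
closed $4$-manifolds. Compare this with the theorem of \cite{Ge}, by which only
the tori among them can be Gromov-Hausdorff limits of almost homogeneous
sequences.
\end{example}

\begin{example}
The proof of Lemma \ref{rational} shows that a measure that can be stirred has
connected support. This condition is not sufficient. Give $[-1,1]$ the measure
with density $|y|$, and suppose that it can be stirred in time $\tau$. With
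probability $\frac{9}{64}$ the path starts below $-\frac{1}{2}$ and ends above
$\frac{1}{2}$. For $0<\eta<\frac{1}{2}$, it then spends time at least $2\eta$
in $[-\eta,\eta]$. But the expected time spent in that interval is $\tau
\eta^{2}$, which is a contradiction for small $\eta$. By Theorem \ref{T3}, no
rescaling of this space is visible in any almost homogeneous sequence of
diameter $1$, whether simply connected or not.
\end{example}

\end{document}
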